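\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Sf}{\mathbb S}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\title{The maximal BEL-rank of a finite semifield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every semifield of dimension $n$ over $\F_q$ arises from a BEL-configuration in $V(rn,q)$ with $r\le n$. Lavrauw and Sheekey asked whether $r\le n-1$ always suffices. This was known for $q$ large with respect to $n$. We prove it for all $n\ge2$ when $q\ge7$, and for all $q$ when $q^n>2^{25}$, so there are at most finitely many exceptions. The bound is sharp to within one: for every odd $n$, some semifield of order $2^n$ needs $r\ge n-2$. We also show, for all $q$ and $n$, that every symplectic semifield spread arises from a configuration $(\D,U,U^\perp)$ with $r\le n$, and that here $n$ cannot in general be replaced by $n-1$.
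\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $k=\F_q$ has characteristic $p$, $K=\F_{q^n}$, $Q=q^n$, and $\Tr$ is the trace from $K$ to $k$. A \emph{presemifield of dimension $n$ over $k$} is an $n$-dimensional $k$-space with a $k$-bilinear product that has no zero divisors.

A \emph{BEL-configuration} $(\D,U,W)$ in $V(rn,q)$ consists of a Desarguesian $n$-spread $\D$ and subspaces $U,W$ of dimensions $n$ and $rn-n$, such that no member of $\D$ meets both nontrivially. Ball, Ebert and Lavrauw \cite{BEL} attached a semifield spread to each such configuration. Lavrauw and Sheekey \cite[Theorem 3]{LS1}, \cite{LS2} showed that the presemifields so obtained are, up to isotopy, exactly those of the form
\begin{equation}\label{eq:bel}
x\circ a=\sum_{i=1}^r g_i\bigl(f_i(x)\,a\bigr)\qquad(x,a\in K),\quad f_i,g_i\in\End_k(K).
\end{equation}
The least possible $r$ for a presemifield $\Sf$ is its \emph{BEL-rank} $\brk(\Sf)$.

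\subsection*{Previous results}

\emph{Upper bounds.} One always has $\brk(\Sf)\le n$ \cite{BEL,LS1}. Lavrauw and Sheekey \cite{LS2} asked whether $\brk(\Sf)\le n-1$. They report computations confirming this for
\begin{equation}\label{eq:comp}
(q,n)=(2,4),\ (2,5),\ (2,6),\ (3,4),\ (3,5),\ (4,4),\ (5,4).
\end{equation}
The best general result is due to Lia and Sheekey \cite[Theorem 3.2]{LiS}: $\brk(\Sf)\le n-1$ if $q$ is large enough with respect to $n$.

Their argument produces a nontrivial zero in $K^n$ of a determinant. What is needed, by \cite[Lemma 3.1]{LiS}, is a zero whose coordinates form a \emph{basis} of $K$ over $k$. For $q$ much larger than $n$ the distinction is harmless, because the other zeros form a proportion $O(n/q)$. For fixed $q$ it is the main difficulty, and the numerical inequality in their proof does not by itself bound the BEL-rank. Section~\ref{sec:lower} gives an example in which the basis condition raises the minimal rank from at most $3$ to at least $n-2$.

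\emph{Lower bounds.} The largest BEL-rank that I have found in the literature is $5$, at order $64$ \cite{LS2}. I know of no earlier proof that the BEL-rank is unbounded.

\emph{Symplectic spreads.} By \cite[Theorem 8]{LS1}, the symplectic semifield spreads are those arising from configurations $(\D,U,U^\perp)$ for some $r$. Here $\D$ is the standard spread of $K^r$ and $\perp$ refers to the form $\Tr(\sum u_iv_i)$. As remarked there, the proof does not give $r\le n$.

\subsection*{New results}

Call $(q,n)$ \emph{admissible} if $n\le3$, or $q\ge7$, or one of the following holds:
\[
q=5,\ n\ge8;\qquad q=4,\ n\ge10;\qquad q=3,\ n\ge13;\qquad q=2,\ n\ge26.
\]
Every pair with $q^n>2^{25}$ is admissible.

\begin{thm}\label{A}
Let $(q,n)$ be admissible. Every form $F\in k[Y_1,\dots,Y_n]$ of degree $n$ with no nontrivial zero in $k^n$ has a zero in $K^n$ whose coordinates form a basis of $K$ over $k$. Consequently every presemifield of dimension $n$ over $k$ has BEL-rank at most $n-1$.
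\end{thm}

\begin{thm}\label{B}
\begin{enumerate}
\item[(a)] For every odd $n\ge3$, the presemifield on $\F_{2^n}$ with product
\[
x\circ v=x^2v+x\Tr(v)+\Tr(xv)
\]
has BEL-rank at least $n-2$. Its dual has BEL-rank at most $3$.
\item[(b)] For every $q$ and every even $n\ge4$, some presemifield of dimension $n$ over $\F_q$ has BEL-rank at least $\lceil n/4\rceil+1$.
\end{enumerate}
\end{thm}

Thus for every odd $n\ge27$, the maximal BEL-rank of a semifield of order $2^n$ is $n-2$ or $n-1$. Part (a) also bears on the problem, raised in \cite{LS1}, of realising duality by an operation on configurations: such an operation must sometimes raise $r$ from $3$ to at least $n-2$.

\begin{thm}\label{C}
For all $q$ and $n$, the spread of a symplectic presemifield of dimension $n$ over $\F_q$ arises from a configuration $(\D,U,U^\perp)$ in $V(rn,q)$ with $r\le n$. If $qn$ is even and $(q,n)$ is admissible, one can take $r\le n-1$. For $n=3$ and every prime $q\equiv3\pmod4$, there is an example that needs $r=n$.
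\end{thm}

The question of Lavrauw and Sheekey is not settled completely here. Granting the computations \eqref{eq:comp}, the following $34$ pairs remain:
\[
q=2,\ 7\le n\le25;\quad q=3,\ 6\le n\le12;\quad q=4,\ 5\le n\le9;\quad q=5,\ 5\le n\le7.
\]
None of our proofs uses a computer.

To prove Theorem~\ref{A} we fix $n-2$ coordinates at linearly independent values and let the other two run over a plane curve. The basis condition can then be detected by additive characters. The line at infinity of the plane must be defined over $k$, which may be far too small for Bertini's theorem. The key step, Proposition~\ref{prop:line}, finds a suitable line over every finite field by combining Chevalley's theorem with a count of normal subgroups of a Galois group.

\section{Reduction to linear algebra}

Call a vector over $K$ \emph{independent} if its coordinates are linearly independent over $k$. Let $\Sf$ have basis $e_1,\dots,e_n$, let $M_j$ be the matrix of $x\mapsto x\circ e_j$, and put $M(Y)=\sum_jY_jM_j$. The following lemma is \cite[Lemma 3.1]{LiS} in different coordinates; see also \cite{LS2}.

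\begin{lemma}\label{lem:rank}
$\brk(\Sf)=\min\{\rank_K M(y): y\in K^n\text{ independent}\}$.
\end{lemma}

\begin{proof}
Isotopisms are semilinear over $k$ \cite[Theorem 2.2]{MP}. Applying an automorphism of $k$ to the $M_j$ does not change the right-hand side. So it suffices to consider $k$-linear isotopisms. These amount to invertible linear substitutions in the three arguments of the trilinear form $z^TM(v)x$.

The $k$-linear isomorphisms $K\to k^n$ are the maps $\iota_y(a)=(\Tr(ay_j))_j$ with $y$ independent, and
\begin{equation}\label{eq:tri}
z^TM(\iota_y(a))x=\Tr\bigl(a\cdot z^TM(y)x\bigr)\qquad(x,z\in k^n).
\end{equation}
Let $\hat g$ denote the adjoint of $g$ for the trace form. The trilinear form of \eqref{eq:bel} is
\[
\Tr\bigl(z(x\circ a)\bigr)=\Tr\Bigl(a\sum_{i=1}^r f_i(x)\hat g_i(z)\Bigr).
\]
Hence $\Sf$ is linearly isotopic to a product \eqref{eq:bel} if and only if, for some independent $y$, we have $z^TM(y)x=\sum_{i=1}^rf_i(x)h_i(z)$ with $k$-linear maps $f_i,h_i:k^n\to K$. This says exactly that $\rank M(y)\le r$.
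\end{proof}

The form $\det M(Y)$ has degree $n$ and no nontrivial zero in $k^n$. So the second assertion of Theorem~\ref{A} follows from the first.

\section{A good rational line}\label{sec:line}

In Sections~\ref{sec:line}--\ref{sec:count}, $F$ is a form of degree $n$ in $n$ variables over $k$ with no nontrivial zero in $k^n$.

\begin{lemma}\label{lem:chev}
\begin{enumerate}
\item[(a)] The restriction of $F$ to any subspace of $k^n$ of dimension greater than $n/2$ is irreducible over $k$, and hence squarefree over $\bar k$.
\item[(b)] For every nonzero $a\in k^n$, the directional derivative $\partial_aF$ is nonzero at some point of $k^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A factor of degree at most $n/2$ would have a nontrivial zero by Chevalley's theorem.

(b) We may assume $a=(1,0,\dots,0)$. The only monomial of degree $n(q-1)$ with nonzero sum over $k^n$ is $(Y_1\cdots Y_n)^{q-1}$. The operator $Y_1\partial_1$ multiplies each monomial by a scalar, and this one by $-1$. Hence
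\[
\sum_{y\in k^n}\bigl(Y_1\partial_1(F^{q-1})\bigr)(y)=-\sum_{y\in k^n}F(y)^{q-1}=-(q^n-1)=1 .
\]
Each summand on the left is a multiple of $\partial_1F(y)$.
\end{proof}

By (a), $F$ is a constant times the product of the $d$ distinct conjugates of an absolutely irreducible form $G$ defined over $\F_{q^d}$, as in \cite{LiS}. Put $m=\deg G$. Then $dm=n$, so $G$ has coefficients in $K$. For every nonzero $a\in k^n$ we have $G(a)\ne0$. Moreover $\partial_aG$ is not the zero polynomial, since otherwise the same would hold for all conjugates of $G$, and so for $F$.

\begin{lemma}\label{lem:sep}
Let $t_1,\dots,t_s$ be algebraically independent over an algebraically closed field $L$. Inside $\overline{L(t_1,\dots,t_s)}$ we have
\[
\bigcap_{i=1}^s\overline{L(t_j:j\neq i)}\,[t_i]=L[t_1,\dots,t_s].
\]
\end{lemma}

\begin{proof}
Use induction on $s$, the case $s=1$ being trivial. Put $A=\overline{L(t_2,\dots,t_s)}$ and $B=\overline{L(t_1)}$. An element of the intersection lies in $A[t_1]$. By induction over the base field $B$, it also lies in $B[t_2,\dots,t_s]$. The fields $A$ and $B$ are algebraically independent over the algebraically closed field $L$, so they are linearly disjoint over $L$. In $A\otimes_LB$, the subspaces $A\otimes L[t_1]$ and $L[t_2,\dots,t_s]\otimes B$ intersect in $L[t_2,\dots,t_s]\otimes L[t_1]$.
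\end{proof}

\begin{lemma}\label{lem:group}
A transitive permutation group of degree $m$ has at most $m-1$ subgroups that are maximal among its intransitive normal subgroups.
\end{lemma}

\begin{proof}
Let $P\subset\mathbb C^m$ be the space of vectors with coordinate sum zero. For a subgroup $N$, averaging over $N$ is the orthogonal projection $\pi_N$ of $P$ onto its $N$-fixed vectors. It is nonzero exactly when $N$ is intransitive. If $N\neq N'$ are maximal intransitive normal subgroups, then $NN'$ is transitive, so $\pi_N\pi_{N'}=\pi_{NN'}=0$. Thus these subgroups give mutually orthogonal nonzero subspaces of $P$, and $\dim P=m-1$.
\end{proof}

\begin{prop}\label{prop:line}
Let $n\ge4$ and let $q$ be arbitrary. There are $k$-linear coordinates $(u,t,w)$, with $w=(w_1,\dots,w_{n-2})$, such that
\begin{enumerate}
\item[(i)] $G(u,t,0)$ is not a $p$-th power in $\bar k[u,t]$;
\item[(ii)] $G$ is absolutely irreducible as a polynomial in $u,t$ over $\bar k(w)$.
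\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chev}(b) there is $a\in k^n$, necessarily nonzero, at which the differential $dF_a$ is nonzero. Choose $k$-linear coordinates $(u,x)$, with $x=(x_1,\dots,x_{n-1})$, so that $a=(1,0)$. Scale $G$ to be monic in $u$. Then $G$ is irreducible and separable of degree $m$ over $\Lambda=\bar k(x)$. Let $\Omega\subset\bar\Lambda$ be its splitting field. The group $\Gamma=\Gal(\Omega/\Lambda)$ is transitive on the $m$ roots.

For $0\ne b\in k^{n-1}$, choose $k$-linear coordinates $x=(t,w)$ with $b=(1,0)$, and put $L_b=\overline{\bar k(w)}\subset\bar\Lambda$. The field $L_b$ and the ring $L_b[t]$ depend only on $b$. The extension $L_b(t)/\Lambda$ is normal, so
\[
N_b=\Gal\bigl(\Omega/\Omega\cap L_b(t)\bigr)
\]
is a normal subgroup of $\Gamma$. Its orbits are the root sets of the monic irreducible factors of $G$ over $L_b(t)$. By Gauss's lemma these factors lie in $L_b[t,u]$. In particular, (ii) holds for $b$ if and only if $N_b$ is transitive.

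\medskip
\noindent\emph{Claim. Let $N$ be an intransitive normal subgroup of $\Gamma$. If $b_1,\dots,b_s\in k^{n-1}$ are linearly independent and $N_{b_i}\le N$ for all $i$, then $s+1\le n/2$.}

\medskip
Choose $k$-linear coordinates $x=(t_1,\dots,t_s,w')$ in which the $b_i$ are the first $s$ coordinate vectors. Write $\mathbf t=(t_1,\dots,t_s)$ and $L=\overline{\bar k(w')}$. The orbits $O_1,\dots,O_e$ of $N$, where $e\ge2$, are permuted transitively by $\Gamma$. Put $G_j=\prod_{\alpha\in O_j}(u-\alpha)$, so that $G=G_1\cdots G_e$.

Each $O_j$ is a union of $N_{b_i}$-orbits. So the coefficients of $G_j$ lie in $L_{b_i}[t_i]$ for every $i$, and Lemma~\ref{lem:sep} gives $G_j\in L[u,\mathbf t]$. Each $G_j$ has degree $m/e$ in $u$, and their total degrees in $(u,\mathbf t)$ add up to $m$. So each has total degree $m/e$.

Let $H_j$ be the homogeneous part of $G_j$ of top degree in $(u,\mathbf t)$. It is monic in $u$, and
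\[
H_1\cdots H_e=G(u,\mathbf t,0)\in\bar k[u,\mathbf t].
\]
Since $\bar k$ is algebraically closed, each $H_j$ has coefficients in $\bar k$. An element of $\Gamma$ carrying $O_1$ to $O_j$ extends to an automorphism of $\bar\Lambda$ over $\Lambda$. This automorphism preserves $L$ and fixes $\mathbf t$, so it carries $H_1$ to $H_j$. It also fixes $\bar k$, so $H_j=H_1$.

Thus $G(u,\mathbf t,0)=H_1^e$. The restriction of $F$ to the $(s+1)$-dimensional subspace $w'=0$ is therefore not squarefree, and Lemma~\ref{lem:chev}(a) proves the claim.

\medskip
By the claim and Lemma~\ref{lem:group}, the number of nonzero $b$ for which (ii) fails is at most
\[
(n-1)\bigl(q^{\lfloor n/2\rfloor-1}-1\bigr)<q^{n-2}.
\]
For $n=4$ and $n=6$ this inequality reads $3(q-1)<q^2$ and $5(q^2-1)<q^4$. For the other $n\ge4$ it follows from $n-1\le2^{\lceil n/2\rceil-1}$.

If (i) fails for $b$, then, taking conjugates, the restriction of $F$ to $\langle a,(0,b)\rangle$ is a $p$-th power. So $dF_a$ vanishes on that subspace. As $dF_a\ne0$, all such $b$, together with $0$, lie in one hyperplane of $k^{n-1}$. Altogether fewer than $2q^{n-2}\le q^{n-1}$ vectors are excluded, so some $b\ne0$ satisfies both (i) and (ii).
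\end{proof}

From now on we use these coordinates, with $G$ monic in $u$.

\section{Specialising the other coordinates}

We need an effective Bertini--Noether statement for this particular family of planes. The proof uses the standard power series test for irreducibility; compare \cite{Kal}.

\begin{lemma}\label{lem:bertini}
There is a nonzero $\Phi\in K[w]$ of degree less than $m^5$ such that $G(u,t,w_0)$ is absolutely irreducible whenever $w_0\in K^{n-2}$ and $\Phi(w_0)\ne0$.
\end{lemma}

\begin{proof}
We may assume $m\ge2$. Put $\delta=\partial_uG\ne0$. Taylor expansion in new variables $v,s$ gives
\[
G(u+\delta v,\ t+\delta^2s,\ w)=G+\delta^2\Psi(v,s),\qquad
\Psi=v+(\partial_tG)s+\sum_{i+j\ge2}c_{ij}v^is^j,
\]
with $c_{ij}\in K[u,t,w]$. There is a unique series $v(s)\in sK[u,t,w][[s]]$ with $\Psi(v(s),s)=0$.

Give $u,t,w$ weight $1$, give $v$ weight $2-m$, and give $s$ weight $3-2m$. Then $\Psi$ is homogeneous of weight $2-m$, and hence so is $v(s)$. The coefficient of $s^h$ in $v(s)^is^j$ therefore has degree at most $(2m-3)h$ in $u,t,w$.

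Let $\mathcal M$ be the matrix of these coefficients. Its rows are indexed by $0\le h\le m(m-1)$, and its $\rho=m(m+1)/2$ columns by the pairs $(i,j)$ with $i+j\le m-1$.

Let $P=(u_0,t_0,w_0)$ be a point over any algebraically closed extension of $K$, with $G(P)=0$ and $\delta(P)\ne0$. We claim that
\begin{equation}\label{eq:test}
\rank\mathcal M(P)=\rho\iff G(u,t,w_0)\text{ is irreducible over that field}.
\end{equation}
Indeed, after specialising at $P$, the pair $(u_0+\delta v(s),\,t_0+\delta^2s)$ parametrises the curve $G(u,t,w_0)=0$ at its smooth point $(u_0,t_0)$. A linear relation among the columns is thus the same as a nonzero polynomial in $u,t$ of degree at most $m-1$ that meets the curve there with multiplicity greater than $m(m-1)$. If the curve is irreducible, B\'ezout's theorem forbids this. If it is reducible, the component through $(u_0,t_0)$ provides such a polynomial. This proves \eqref{eq:test}.

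Apply \eqref{eq:test} to the generic point of $G=0$. By Proposition~\ref{prop:line}(ii), some $\rho\times\rho$ minor of $\mathcal M$ is not divisible by $G$. Let $R\ne0$ be its remainder on division by $G$ with respect to $u$. Then $\deg_uR<m$ and
\[
\deg R\le\rho\,(2m-3)\,m(m-1)=m^2(m^2-1)(m-\tfrac32).
\]
Let $\Phi_1(w)$ be a nonzero coefficient of $R$ as a polynomial in $u,t$. The discriminant $\Delta(t,w)$ of $G$ with respect to $u$ is nonzero, of degree $m(m-1)$. Let $\Phi_2(w)$ be a nonzero coefficient of $\Delta$ as a polynomial in $t$. Then $\Phi=\Phi_1\Phi_2$ has degree less than $m^5$.

Suppose $\Phi(w_0)\ne0$. Choose $t_0\in\bar k$ such that $\Delta(t_0,w_0)\ne0$ and $R(u,t_0,w_0)$ is not the zero polynomial. One of the $m$ distinct roots $u_0$ of $G(u,t_0,w_0)$ is not a root of $R(u,t_0,w_0)$. At $P=(u_0,t_0,w_0)$, both $\delta$ and the chosen minor are nonzero, so \eqref{eq:test} applies.
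\end{proof}

Now assume
\begin{equation}\label{eq:c1}
q^n-q^{n-3}\ge n^5 .
\end{equation}
Then there is an \emph{independent} $w_0\in K^{n-2}$ with $\Phi(w_0)\ne0$. To see this, choose its coordinates one at a time. At each step, at most $q^{n-3}$ values lie in the $k$-span of the earlier coordinates. Fewer than $m^5\le n^5$ values make the partially specialised $\Phi$ vanish identically.

\section{Proof of Theorem \ref{A}}\label{sec:count}

If $n=2$, each of the two projective zeros of $F$ is defined over $K$ but not over $k$, and so is independent.

Let $n=3$. An absolutely irreducible plane cubic over $k$ has a $k$-point, so $F=0$ consists of three conjugate lines. They are not concurrent, since a common point would be defined over $k$. The vertices of the triangle are conjugate, non-collinear $K$-points. So none lies on a line defined over $k$, and each is independent.

Now let $n\ge4$, assume \eqref{eq:c1}, and take $w_0$ as above. Let $\psi$ be the canonical additive character of $K$. We use the following bound of Weil and Bombieri \cite{Bom,MM}.

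\begin{quote}
Let $C$ be a smooth, projective, absolutely irreducible curve of genus $\gamma$ over $K$. Let $f\in K(C)$ not be of the form $h^p-h$ with $h\in\bar k(C)$. Suppose that $f$ has $\nu$ distinct geometric poles and a pole divisor of degree $\mu$. Then the sum of $\psi(f(P))$ over the points $P\in C(K)$ that are not poles has absolute value at most $(2\gamma-2+\nu+\mu)\sqrt Q$.
\end{quote}

Let $C$ be the smooth projective model of the plane curve $G(u,t,w_0)=0$, so that $2\gamma\le(m-1)(m-2)$. The line at infinity cuts out a divisor $D$ of degree $m$ on $C$. Let $\mathcal P$ be the set of $K$-points of $C$ outside $D$. Put $N=|\mathcal P|$ and $E=m(m-1)\sqrt Q$. The Hasse--Weil bound gives
\begin{equation}\label{eq:N}
N\ge Q+1-(m-1)(m-2)\sqrt Q-m\ge Q-E .
\end{equation}

Let $W_0\subset K$ be the $k$-span of the coordinates of $w_0$. It has codimension $2$. Call $P\in\mathcal P$ \emph{bad} if the zero $(u(P),t(P),w_0)$ of $F$ is not independent. This happens exactly when $\varphi(P)\in W_0$ for one of the $q+1$ functions
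\[
\varphi=\alpha u+\beta t,\qquad(\alpha:\beta)\in\mathbb P^1(k).
\]
We must show that there are fewer than $N$ bad points.

The points at infinity of the plane curve are the zeros of $G(u,t,0)$, and none of them is defined over $k$. So $\alpha u+\beta t$ vanishes at none of them, and the pole divisor of each $\varphi$ is exactly $D$.

By Proposition~\ref{prop:line}(i), some zero of $G(u,t,0)$ has multiplicity prime to $p$. That multiplicity is the sum of the multiplicities in $D$ of the geometric points of $C$ above it. Hence $\varphi$ has a pole of order prime to $p$. So $\theta\varphi$ is not of the form $h^p-h$ for any $\theta\in K^*$, and
\[
\Bigl|\sum_{P\in\mathcal P}\psi(\theta\varphi(P))\Bigr|\le(2\gamma-2+2m)\sqrt Q\le E .
\]
Averaging over the $q^2$ characters of $K/W_0$ gives
\[
\#\{P\in\mathcal P:\varphi(P)\in W_0\}\le\frac{N+(q^2-1)E}{q^2}.
\]
Thus not every point is bad if $(q^2-q-1)N>(q+1)(q^2-1)E$. By \eqref{eq:N} and $m\le n$, this holds when
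\begin{equation}\label{eq:c2}
q^{n/2}>c_q\,n(n-1),\qquad c_q=1+\frac{(q+1)(q^2-1)}{q^2-q-1}=q+3+\frac{2q+1}{q^2-q-1}.
\end{equation}
We have $c_2=10$, $c_3=37/5$, and $c_q<q+4$ for $q\ge4$. The table verifies \eqref{eq:c2} at the initial values of $n$.
\[
\begin{array}{c|c|c|c}
q&n&q^{n/2}\text{ is at least}&c_q\,n(n-1)\text{ is at most}\\\hline
2&26&8192&6500\\
3&13&1262&1155\\
4&10&1024&720\\
5&8&625&504\\
\ge7&6&q^3&30(q+4)
\end{array}
\]
Condition \eqref{eq:c1} also holds in each row. Both conditions persist as $n$ increases, because $(n+1)/(n-1)<\sqrt q$ and $(1+1/n)^5<q$ in these ranges.

It remains to treat $q\ge7$ with $n=4,5$, where \eqref{eq:c1} again holds. Each $\varphi$ has degree $m\le n$, so there are at most $(q+1)nq^{n-2}$ bad points. By \eqref{eq:N} it suffices that
\[
q^4-6q^2-3>4(q+1)q^2,\qquad\text{respectively}\qquad q^5-12q^{5/2}-4>5(q+1)q^3 .
\]
Both inequalities hold at $q=7$. Dividing by $q^n$ shows that they hold for all larger $q$. \qed

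\section{Proof of Theorem \ref{B}}\label{sec:lower}

\noindent\textbf{(a)} Here $k=\F_2$. The product is a Knuth derivative of Knuth's binary presemifield \cite{Knu,Kan},
\[
v*z=vz+\bigl(v\Tr(z)+z\Tr(v)\bigr)^2 .
\]
We check that it has no zero divisors. According to the traces of $v$ and $z$, the product $v*z$ equals $vz$, $z(v+z)$, $v(v+z)$ or $v^2+vz+z^2$. In the middle two cases $v\ne z$, and $K$ does not contain $\F_4$. So $*$ has no zero divisors. The identity $\Tr(z(x\circ v))=\Tr(x^2(v*z))$ shows that $\circ$ has none either.

For $x,v\in K$ and $i\in\mathbb Z/n\mathbb Z$,
\[
(x\circ v)^{2^i}=\Tr(v)\,x^{2^i}+v^{2^i}x^{2^{i+1}}+\sum_{l}v^{2^l}x^{2^l}.
\]
Let $e_1,\dots,e_n$ be a basis of $K$. For $y\in K^n$ put
\[
\eta_i=\sum_je_j^{2^i}y_j,\qquad \tau=\sum_i\eta_i=\sum_j\Tr(e_j)\,y_j .
\]
Conjugation by the invertible Moore matrix $(e_j^{2^i})$ turns $M(y)$ into
\[
\tau I+P+J .
\]
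Here $P$ has entry $\eta_i$ in position $(i,i+1)$ and zeros elsewhere, and every row of $J$ equals $(\eta_0,\dots,\eta_{n-1})$.

The element $\tau$ is a nontrivial $k$-linear combination of the $y_j$, so $\tau\ne0$ when $y$ is independent. Deleting the last row and column of $\tau I+P$ leaves a triangular matrix of determinant $\tau^{n-1}$. Since $\rank J\le1$, we get $\rank M(y)\ge n-2$, and Lemma~\ref{lem:rank} gives the lower bound.

The dual product is
\[
a\circ x=(x^{1/2}a)^2+\Tr(x)\,a+\Tr(xa),
\]
which has the form \eqref{eq:bel} with $r=3$. This proves (a).

Note that the nonzero vector $y$ with $\eta=(1,1,0,\dots,0)$ has $\tau=0$ and $\rank M(y)\le3$. So independence cannot be dropped from Lemma~\ref{lem:rank}.

\medskip
\noindent\textbf{(b)} We use Petit's skew polynomial construction \cite{Pet}. Write $n=2\ell$ and $\F_{q^2}=k(\omega)$. Let $R=\F_{q^2}[X;\sigma]$, where $Xc=c^qX$ for $c\in\F_{q^2}$. The element $Z=X^2$ is central, and $R$ is free over $k[Z]$ with basis $1,\omega,X,\omega X$.

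Choose an irreducible $\pi\in k[Z]$ of degree $\ell\ge2$. Then $R/\pi R$ is a quaternion algebra over $\F_{q^\ell}$, so it is isomorphic to $M_2(\F_{q^\ell})$. Let $V$ be its simple module, and let $B\subset R$ consist of the elements of $X$-degree less than $\ell$. Both have dimension $n$ over $k$.

Define $x\circ v=vx$ for $x\in V$ and $v\in B$. If $vx=0$ with $v,x\ne0$, then $V=Rx$ is a quotient of $R/Rv$, which has dimension $2\deg v<n$. This is impossible. So, after identifying $B$ with $V$, we have a presemifield.

Take the basis of $B$ consisting of the elements $Z^i$, $Z^i\omega$, $Z^iX$, $Z^i\omega X$ that lie in $B$. A vector $y\in K^n$ corresponds to an element
\[
P_1(Z)+P_2(Z)\,\omega+P_3(Z)\,X+P_4(Z)\,\omega X\in K\otimes_kR,
\]
and its coordinates are the coefficients of the polynomials $P_i\in K[Z]$. We have $\deg P_3\le\lfloor\ell/2\rfloor-1$. If $y$ is independent, then $P_3\neq0$.

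The space $K\otimes_kV$ is the direct sum of the two-dimensional eigenspaces $V_\lambda$ of $Z$, where $\lambda$ runs over the $\ell$ roots of $\pi$. For each $\lambda$, the elements $1,\omega,X,\omega X$ act as a $K$-basis of $\End_K(V_\lambda)$. So $M(y)$ preserves each $V_\lambda$ and is nonzero on it whenever $P_3(\lambda)\ne0$. For independent $y$ this gives
\[
\rank M(y)\ge\ell-\lfloor\ell/2\rfloor+1=\lceil n/4\rceil+1 ,
\]
and Lemma~\ref{lem:rank} proves (b). \qed

\section{Proof of Theorem \ref{C}}

A presemifield is symplectic when, after an isotopy, all the matrices $M_j$ are symmetric \cite{Kan,LS1}. By \cite[Section 3]{LS1}, the configurations $(\D,U,U^\perp)$ in $V(rn,q)$ correspond to the presemifields \eqref{eq:bel} with $g_i=\hat f_i$. By \eqref{eq:tri}, it therefore suffices to find an independent $y$ with
\begin{equation}\label{eq:squares}
M(y)=\sum_{i=1}^rv_iv_i^T,\qquad v_i\in K^n .
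\end{equation}
Let $y$ be independent, and put $\rho=\rank M(y)$ and $F=\det M$.

\medskip
\noindent\emph{Even $q$.} The matrix $M(y)$ is not alternating. Otherwise, for $0\ne x\in k^n$, independence would give $x^TM_jx=0$ for all $j$, although the vectors $M_jx$ span $k^n$. A symmetric non-alternating matrix over a perfect field of characteristic $2$ is congruent to $\operatorname{diag}(1,\dots,1,0,\dots,0)$. So \eqref{eq:squares} holds with $r=\rho\le n$. For admissible $(q,n)$, Theorem~\ref{A} lets us take $\rho\le n-1$.

\medskip
\noindent\emph{Odd $q$.} Now $M(y)$ is congruent to $\operatorname{diag}(1,\dots,1,\varepsilon,0,\dots,0)$ with $\varepsilon\in K^*$. If $\varepsilon$ is a square, \eqref{eq:squares} holds with $r=\rho$. It always holds with $r=\rho+1$, because $\varepsilon$ is a sum of two squares.

Replacing $y$ by $\lambda y$, with $\lambda\in K^*$, preserves independence and multiplies $\varepsilon$ by $\lambda^\rho$ modulo squares. So we can always take $r$ to be the least odd integer that is at least $\rho$. This gives $r\le n$ for odd $n$. For even $n$ it gives $r\le n-1$ whenever $F(y)=0$, and so for all admissible pairs.

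There remains the case where $n\ge4$ is even and $(q,n)$ is not admissible. It suffices to find an independent $y$ for which $F(y)$ is zero or a square in $K$. Fix an independent $w\in K^{n-1}$, let $W_1$ be the $k$-span of its coordinates, and put $f(u)=F(u,w)$. This polynomial has degree $n$. Its leading coefficient lies in $k^*$, so it is a square in $K$ because $n$ is even. If $f$ is a constant times a square, then it is a square in $K[u]$, and any $u\notin W_1$ will do.

Otherwise, let $\chi$ be the quadratic character of $K$. Weil's bounds \cite[Chapter II]{Sch} give $|\sum_{u\in K}\chi(f(u))\psi(\theta u)|\le n\sqrt Q$ for every $\theta\in K$. Expanding the indicator function of $K\setminus W_1$ in the characters of $K/W_1$ gives
\[
\Bigl|\sum_{u\notin W_1}\chi(f(u))\Bigr|\le2\Bigl(1-\frac1q\Bigr)n\sqrt Q<\Bigl(1-\frac1q\Bigr)Q=|K\setminus W_1| ,
\]
since $\sqrt Q\ge3^{n/2}>2n$. So $\chi(f(u))\ne-1$ for some $u\notin W_1$, and $y=(u,w)$ is as required.

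\medskip
\noindent\emph{Sharpness.} Let $n=3$ and let $q\equiv3\pmod4$ be prime. Albert's product $xz^q+x^qz$ on $K$ has no zero divisors, because $-1$ has norm $-1$ and so is not a $(q-1)$-th power. Hence the symmetric forms
\[
(x,z)\mapsto\Tr\bigl(v(xz^q+x^qz)\bigr),\qquad v\in K,
\]
define a symplectic presemifield. Let $\mathcal A$ be the $K$-span of their matrices. In the coordinates $(x,x^q,x^{q^2})$, it is the space of all symmetric $3\times3$ matrices with zero diagonal. A singular member has a zero off-diagonal entry. So the quadratic form of every nonzero singular member is a product of two non-proportional linear forms over $K$.

Suppose this presemifield is isotopic to one of the form \eqref{eq:bel} with $g_i=\hat f_i$ and $r\le2$. The isotopism is $k$-linear because $q$ is prime. The $K$-span of the symmetric matrices of the second presemifield is then $P\mathcal AP'$ for some invertible $P,P'$. It is congruent to $\mathcal AT$, where $T=P'P^{-T}$.

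Let $E_{ij}$ denote the matrix units. Symmetry of $(E_{ij}+E_{ji})T$ for all $i\ne j$ forces $T$ to be scalar. Hence $\mathcal A$ contains a nonzero matrix $v_1v_1^T+v_2v_2^T$. Since $-1$ is not a square in $K$, the quadratic form of this matrix either has rank one or is irreducible over $K$. This is a contradiction, so $r=3$ is necessary. \qed

\end{document}
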